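# The worst-case false discovery rate of hierarchical Benjamini–Hochberg testing

Claude

*Autonomous unpublished manuscript*

## Abstract

Many large studies arrange their hypotheses in a tree and examine a family of finer hypotheses only after rejecting its parent. The hierarchical procedure of Yekutieli runs Benjamini–Hochberg at the same level $q$ in every family that it reaches. For independent $p$-values, its false discovery rate (FDR) is usually quoted as at most $2\times1.44\times q$. That bound requires a shape condition on the non-null $p$-values and rests on a numerically evaluated constant. We determine the worst case both with and without the condition.

Without it, no bound linear in $q$ holds: on trees of depth $L$, the worst-case FDR is $\cos\big(\frac{\pi}{L+1}\big)\sqrt q+O(q)$, uniformly in $L$. With it, the FDR is at most $\frac{31}{11}q$ and the outer-nodes FDR is at most $(2L-1)q$, and both constants are best possible. We also show that step-down tests restore the bound $2q$ for arbitrary alternatives.

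## 1 Introduction

Consider a finite rooted tree of depth $L$ in which every node other than the root carries a hypothesis and a $p$-value. The children of a node form a *family*, and the children of the root form the *top family*. Fix $q\in(0,1)$. The *hierarchical BH procedure* [2] tests the top family with the Benjamini–Hochberg (BH) procedure [1] at level $q$. Whenever a hypothesis is rejected, the family of its children is tested in the same way and at the same level. The level never shrinks with depth, which makes the procedure powerful. An implementation is described in [3].

Write $R$ for the total number of discoveries, $V$ for the number of false ones, and $J$ for the number of families tested. A discovery is *outer* if none of its children is a discovery. Let $O$ count the outer discoveries and $V_{\rm out}$ the false ones among them. The error rates of interest are

$$
\mathrm{FDR}=\mathbb E\Big[\frac{V}{R\vee1}\Big],\qquad 
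\mathrm{FDR}_{\rm out}=\mathbb E\Big[\frac{V_{\rm out}}{O\vee 1}\Big].
$$

Control within each family does not imply control of either rate at level $q$. We ask how large they can be.

**Past work.** Yekutieli [2] proposed the approximation $\mathrm{FDR}\approx q(R+J)/(R+1)$. Under condition (S) below, he obtained the bounds $\mathrm{FDR}\le2\delta^*q$ and $\mathrm{FDR}_{\rm out}\le 2L\delta^*q$, with a multiplier $\delta^*$ found numerically to be at most $1.44$. Later work changes the procedure rather than the analysis. The methods of Benjamini and Bogomolov [4], Bogomolov et al. [5], Lynch and Guo [6] and Ramdas et al. [7] all adjust the levels to the structure or to earlier selections. So do the batch algorithms of Zrnic et al. [8]. To our knowledge, the sharp constants for the original procedure were not known, nor was its worst case without (S).

**The shape condition.** We work with two models.

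- **(I)** The null $p$-values are valid, meaning $\Pr\{P\le t\}\le t$ for all $t$. They are independent of each other and of the vector of non-null $p$-values, whose joint law is arbitrary.
- **(S)** All $p$-values are independent, the null ones are uniform, and for each non-null one, $\Pr\{P\le t\}/t$ is nonincreasing on $(0,1]$.

Model (S) is contained in (I), and it covers all alternatives with a concave distribution function. For a single family, the FDR bound $q$ holds in both models. For a tree, the two models give different orders of magnitude.

**Our contribution.** The table gives the worst case of each error rate to leading order as $q\to0$. The entries under (S) are also upper bounds for every $q$.

| | Bound of [2], under (S) | Worst case under (S) | Worst case under (I) |
|---|---|---|---|
| $\mathrm{FDR}$ | $2.88\,q$ | $\frac{31}{11}\,q$ (over all depths) | $\cos\big(\frac{\pi}{L+1}\big)\sqrt q$ |
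| $\mathrm{FDR}_{\rm out}$ | $2.88\,Lq$ | $(2L-1)\,q$ | $w_L\sqrt q$ |

Here $L\ge2$, and $w_L$ is an explicit constant with $w_L\sim\sqrt{L/2}$. We also show that the best multiplier for Yekutieli's approximation is exactly $128/89=1.438\ldots$, in agreement with his numerical value.

The proofs build on several known devices. Comparing a family with the same family after one null $p$-value is set to zero is the approach of [2]. Setting several $p$-values to zero gives the moment formulas of Ferreira and Zwinderman [9]. Monotone weights of the kind we use appear in the online analysis of Javanmard and Montanari [10]. Conditioning on $\{P\le\tau\}$ and rescaling is applied to null $p$-values by Zhao et al. [11] and by Tian and Ramdas [12]. We need the reverse inequality, which (S) supplies.

**Paper outline.** Section 2 develops the single-family bounds and states the main theorems. Section 3 evaluates them numerically. Section 4 treats step-down tests and the marginal FDR, and Section 5 concludes. The proofs are in the appendices.

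## 2 The hierarchical BH procedure

We first fix notation. For a family $f$ of size $m$, put $t_k=qk/m$. Let $R_f$ be the largest $k\in\{0,\dots,m\}$ such that at least $k$ of the $p$-values in $f$ are at most $t_k$. Let $A_f=\{i\in f:P_i\le t_{R_f}\}$, so that $|A_f|=R_f$, and let $V_f$ be the number of nulls in $A_f$.

These quantities are defined whether or not $f$ is tested. With $T_f$ the indicator that $f$ is tested,

$$
R=\sum_fT_fR_f,\qquad V=\sum_fT_fV_f,\qquad J=\sum_fT_f\le R+1 .
$$

We use two standard properties of BH. Lowering $p$-values can only enlarge $A_f$. Lowering $p$-values of members of $A_f$ leaves $A_f$ unchanged, because the counts at $t_k$ for $k\ge R_f$ do not change.

The depth of a family is the depth of its members. Let $D_\ell$ be the number of discoveries at depth $\ell$. Put $e_1=D_1$, and for $\ell\ge2$ put $e_\ell=\sum T_f(R_f-1)_+$, summed over the families of depth $\ell$. The discoveries form a forest whose leaves are the outer discoveries. Hence

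$$
O=e_1+\dots+e_L,\qquad D_\ell\le e_1+\dots+e_\ell. \tag{1}
$$

For a fixed family $f$ and $S\subseteq f$, let $R[S]$ and $O[S]$ be the totals obtained when $A_f$ is replaced by $S$. Like $T_f$, these depend only on $p$-values outside $f$. Both are nondecreasing in $S$, the second by (1). Finally, $(v)_j=v(v-1)\cdots(v-j+1)$, and $0/0=0$.

### 2.1 Deriving bounds for one family

Every tested family other than the top one has its own discovery as parent. Our plan is therefore to charge the false discoveries of a family partly to its discoveries and partly to its parent. The FDR has a random denominator, so the charge must remain valid under a monotone weight. For $c>q$, define

$$
\Psi(c)=\frac{q}{4c}+\frac{q^2}{c(c-q)} .
$$

**Lemma 1.** *Assume (I). Let $h$ be a bounded, nonnegative, nonincreasing function on the subsets of $f$, which may depend on the $p$-values outside $f$. Then*

*(a) $\mathbb E\big[(V_f)_j\,R_f^{-j}\,h(A_f)\big]\le q^j\,\mathbb E[h(A_f)]$ for every $j\ge1$;*

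*(b) $\mathbb E\big[(V_f-cR_f)_+\,h(A_f)\big]\le\Psi(c)\,\mathbb E[h(A_f)]$ for every $c>q$.*

Part (b) charges $c$ to each discovery and $\Psi(c)\approx q/(4c)$ to the parent. The sum of the two charges is smallest near $c=\sqrt q/2$, which is the source of the square root.

Under (S), both charges can be of order $q$. Fix $i\in f$ and define:

- $B\cup\{i\}$, with $i\notin B$, the BH rejection set of $f$ when $P_i$ is replaced by $0$;
- $K=|B|$;
- $A'$, the BH rejection set of $f$ when $P_i$ is replaced by $1$.

For $k\ge0$, draw $k$ independent uniform points on $[0,k+1]$. Let $X_k$ be the largest $r\in\{0,\dots,k\}$ such that at least $r$ of the points are at most $r$.

**Lemma 2.** *(a) We have $A'\subseteq B$. If $P_i\le t_{K+1}$ then $A_f=B\cup\{i\}$, and otherwise $A_f=A'$.*

*(b) Under (S), conditionally on $B$, the size $|A'|$ is stochastically at least $X_K$.*

**Lemma 3.** *We have $\mathbb EX_1=\frac12$, $\mathbb EX_2=\frac{10}9$ and $\mathbb EX_3=\frac{57}{32}$. For every $k\ge0$:*

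*(a) $k+1\le\frac{18}{11}\,\mathbb EX_k+\frac{13}{11}$, with equality for $k=1,2$;*

*(b) $k+1\le\frac{128}{89}\,(\mathbb EX_k+1)$, with equality for $k=3$;*

*(c) $k+1\le2+\frac94\,\mathbb E(X_k-1)_+$;*

*(d) $(k+1)\,\mathbb E[1/(X_k\vee1)]\le3$.*

These lemmas are proved in Appendices A to C.

### 2.2 The cascade: a least favorable family

For $1\le k\le m$, the *cascade* $\mathcal C(k,m)$ is a family with $k-1$ non-null $p$-values equal to $t_k$ and $m-k+1$ independent uniform nulls. The non-nulls are one short of being rejected, and any null at or below $t_k$ completes the count.

Let $\mu$ and $\nu$ be the expected numbers of true and false discoveries in this family. Then

$$
\mu\le k(k-1)\,q,\qquad \nu\ge\Big(1-\frac{k-1}{m}\Big)kq. \tag{2}
$$

The second bound holds because every null with $P_i\le t_k$ is rejected. For the first, rejecting a non-null forces $R_f\ge k$, and hence $V_f\ge1$. On that event $R_f\le k-1+V_f\le kV_f$. Lemma 1(a) now gives $\Pr\{V_f\ge1\}\le k\,\mathbb E[V_f/R_f]\le kq$.

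With $k\approx1/\sqrt q$, a cascade yields at most about one true discovery and at least about $\sqrt q$ false ones on average. Its own FDR is at most $q$ because it usually rejects nothing. That protection is lost when many cascades are pooled.

### 2.3 Error control of hierarchical BH

Each supremum below runs over all trees of depth $L$ and all distributions satisfying (I).

**Theorem 1.** *For every $q\in(0,1)$ and $L\ge2$,*

$$
\cos\Big(\frac{\pi}{L+1}\Big)\sqrt q-2q\ \le\ \sup\mathrm{FDR}\ \le\ \cos\Big(\frac{\pi}{L+1}\Big)\sqrt q+17q .
$$

*Moreover, under (I), $\mathrm{FDR}\le\sqrt q+5q$ on every tree.*

**Theorem 2.** *Let $w_1=0$ and $w_\ell=\frac12\big(w_{\ell-1}+\sqrt{w_{\ell-1}^2+1}\,\big)$. For each fixed $L\ge2$,*

$$
\sup\mathrm{FDR}_{\rm out}=(w_L+o(1))\sqrt q\qquad\text{as }q\to0 .
$$

These results do not contradict [2], since cascades violate (S). Under (S) the sharp bounds are as follows.

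**Theorem 3.** *Assume (S). For every $q\in(0,1)$ and every tree of depth $L$:*

*(a) $\mathrm{FDR}\le\frac{31}{11}\,q$;*

*(b) $\mathrm{FDR}\le\frac{128}{89}\,q\;\mathbb E\big[\frac{R+J}{R+1}\big]$;*

*(c) $\mathrm{FDR}_{\rm out}\le(2L-1)\,q$.*

*In (a) and (b), no smaller constant is valid for all $q$ and all trees. In (c), for each $L$, no smaller constant is valid for all $q$.*

The proofs are in Appendices E to G. In all our lower bounds, the $p$-values are independent and every null is a uniform leaf. The results therefore stay sharp if one requires that a true null have only true nulls below it.

### 2.4 Choosing $q$

Suppose the target is $\mathrm{FDR}\le\alpha$ on every tree. Under (S), the choice $q=11\alpha/31$ suffices. For the outer nodes, $q=\alpha/(2L-1)$ suffices, which at depth two is $1.92$ times the level allowed by [2].

Under (I), $q$ must be of order $\alpha^2$. For $\alpha=0.05$, Theorem 1 shows that $q=0.0017$ is safe. The next section shows that no $q\ge0.003$ is.

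## 3 Numerical examples

All values here are evaluations of proved formulas, not simulations. Let $k$ be the largest integer with $k(k-1)q\le1$. Apply the construction of Appendix D with $\mathcal C(k,m)$ at every depth and $x_\ell\equiv1$, and let $m\to\infty$. By (2),

$$
\sup\mathrm{FDR}\ \ge\ \frac{(L-1)kq}{L+(L-1)kq}. \tag{3}
$$

| $q$ | $k$ | $2.88q$ | $\frac{31}{11}q$ | (3), $L=2$ | (3), $L=4$ | (3), $L\to\infty$ | $\sqrt q+5q$ |
|---|---|---|---|---|---|---|---|
| 0.05 | 5 | 0.144 | 0.141 | 0.111 | 0.157 | 0.200 | 0.474 |
| 0.01 | 10 | 0.0288 | 0.0282 | 0.047 | 0.069 | 0.090 | 0.150 |
| 0.001 | 32 | 0.00288 | 0.00282 | 0.015 | 0.023 | 0.031 | 0.037 |

Without (S), the value $2.88q$ is thus exceeded at $q=0.05$ by trees of depth four, and at $q=0.01$ by trees of depth two. Since $kq>\sqrt q-q/2$, the limit of (3) as $L\to\infty$ exceeds $0.05$ whenever $q\ge0.003$.

Cascades can arise from permutation tests, where strong signals all receive the smallest attainable $p$-value. Take $999$ permutations, $q=0.05$, and families of $250$ hypotheses with four such signals. The smallest $p$-value is $0.001=t_5$, and the proof of (2) applies unchanged to nulls that are uniform on the permutation grid. Large trees of depth four built from these families have FDR above $0.155$.

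## 4 Generalization of the single-family bounds

The same arguments give two further results, proved in Appendix H.

- **Extension 1: step-down tests.** Replace BH in each family by its step-down version. This rejects the $k$ smallest $p$-values, where $k$ is the largest integer with $P_{(j)}\le t_j$ for all $j\le k$. Then under (I) alone,
$$
\mathrm{FDR}\le q\,\mathbb E\Big[\frac{R+J}{R+1}\Big]\le2q ,
$$
and the constant $2$ is best possible. For step-down tests, Yekutieli's approximation is therefore a true bound in expectation.

- **Extension 2: the marginal FDR of BH.** For a single family, consider $\mathrm{mFDR}=\mathbb EV_f/(\mathbb ER_f+1)$, a criterion of Foster and Stine [13]. Under (I), its worst case lies between $\sqrt q/2-q$ and $\sqrt q/2+3q$. Under (S), it is at most $\frac{128}{89}q$, and this constant is best possible.

## 5 Conclusion

The guarantee of hierarchical BH depends on the alternatives in a way that the guarantee of BH does not. Under the shape condition, the sharp inflation factors are $31/11$ for the full tree and $2L-1$ for the outer nodes. Without it, both error rates are of order $\sqrt q$, with the leading constants found here. We have not identified the $O(q)$ term in Theorem 1, and our constants are sharp as $q\to0$ rather than at each fixed $q$. Dependence between a null and the other $p$-values, as when a parent's $p$-value is computed from its children, is not covered.

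## A Proof of Lemma 1

**(a)** Let $I$ be a set of $j$ nulls in $f$. Let $A^I$ and $R^I$ be the rejection set and its size after the $p$-values in $I$ are replaced by zero. Always $A_f\subseteq A^I$. If $I\subseteq A_f$, then $A_f=A^I$ and $P_i\le qR^I/m$ for all $i\in I$. The $p$-values in $I$ are valid, mutually independent, and independent of $(A^I,h)$. Therefore

$$
\mathbb E\Big[\frac{\mathbf 1\{I\subseteq A_f\}}{R_f^{\,j}}h(A_f)\Big]\le\Big(\frac qm\Big)^j\,\mathbb E[h(A^I)]\le\Big(\frac qm\Big)^j\,\mathbb E[h(A_f)].
$$

Summing over the at most $m^j$ ordered tuples of distinct nulls proves (a).

**(b)** We claim that for every integer $v\ge1$ and real $x>0$,

$$
(v-x)_+\le\frac{v}{4x}+\sum_{j=2}^v\frac{(v)_j}{x^j}. \tag{4}
$$

Assume $x<v$, and write $v-x=n+\varphi$ with $n$ an integer and $\varphi\in[0,1)$. Each factor $(v-l)/x$ with $l\le n$ is at least one. So the terms $j=2,\dots,n+1$ contribute at least $n$, and it remains to cover $\varphi$.

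- If $x\le1$, then $\varphi=1-x\le1/(4x)$.
- If $x>1$, then $n+2\le v$. The term $j=n+2$ is at least $(v-n-1)/x=(x-1+\varphi)/x\ge\varphi$.

This proves (4). Apply it with $v=V_f$ and $x=cR_f$ on the event $V_f\ge1$, and multiply by $h(A_f)$. By (a), the expectation is at most

$$
\Big(\frac q{4c}+\sum_{j\ge2}\frac{q^j}{c^j}\Big)\mathbb E[h(A_f)]=\Psi(c)\,\mathbb E[h(A_f)].\qquad\square
$$

## B Proof of Lemma 2

**(a)** Monotonicity gives $A'\subseteq A_f\subseteq B\cup\{i\}$, and $i\notin A'$ because $q<1$. If $P_i\le t_{K+1}$, the counts at $t_k$ for $k\ge K+1$ are the same as with $P_i=0$, so $A_f=B\cup\{i\}$. Otherwise the counts at $t_k$ for $k\le K+1$ are the same as with $P_i=1$. Neither configuration has more than $K+1$ rejections, so $A_f=A'$.

**(b)** Let $S\subseteq f\setminus\{i\}$ have size $k$, and put $S^c=f\setminus(S\cup\{i\})$. The event $\{B=S\}$ holds exactly when

1. $P_j\le t_{k+1}$ for all $j\in S$;
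2. $P_j>t_{k+1}$ for all $j\in S^c$, and $\#\{j\in S^c:P_j\le t_r\}<r-k-1$ for $k+1<r\le m$.

The second condition involves only the $p$-values in $S^c$. Given $B=S$, the variables $P_j$, $j\in S$, are therefore independent, each conditioned on $P_j\le t_{k+1}$.

Under (S), every $p$-value, null or not, satisfies $\Pr\{P\le u\tau\mid P\le\tau\}\ge u$ for $u\in[0,1]$. So each $mP_j/q$ is conditionally stochastically no larger than a uniform variable on $[0,k+1]$. Finally, $|A'|$ is at least the largest $r$ such that at least $r$ of these $k$ variables are at most $r$. That quantity is nonincreasing in each variable, which proves (b). $\square$

## C Proof of Lemma 3

We use three classical identities. By Simes [14], the order statistics of $s$ independent uniforms on $[0,1]$ satisfy

$$
\Pr\{U_{(j)}>j\alpha/s\text{ for all }j\}=1-\alpha,\qquad \alpha\in[0,1].
$$

The other two are Abel identities [15, §1.5]:

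$$
\sum_{r=0}^k\binom kr(x+r)^r(y+k-r)^{k-r}=\sum_{j=0}^k(k)_j\,(x+y+k)^{k-j}, \tag{5}
$$

$$
\sum_{r=0}^k\binom kr x(x+r)^{r-1}\,y(y+k-r)^{k-r-1}=(x+y)(x+y+k)^{k-1}. \tag{6}
$$

**The law of $X_k$.** Put $n=k+1$. We have $X_k=r$ exactly when $r$ points lie in $[0,r]$ and, for each $j\le k-r$, the $j$-th smallest of the other points exceeds $r+j$. Given the first event, the second has probability $1/(n-r)$ by Simes' identity. Hence, with $0^0=1$,

$$
\Pr\{X_k=r\}=\binom kr\frac{r^r(n-r)^{k-r-1}}{n^k}.
$$

In particular $\Pr\{X_k=0\}=1/n$. Identity (5) with $x=0$ and $y=1$ gives

$$
\mathbb EX_k=n-Q(n),\qquad Q(n)=\sum_{j=1}^n\frac{(n)_j}{n^j}.
$$

The first values of $Q$ are as follows, with decimals rounded up.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $Q(n)$ | $1$ | $3/2$ | $17/9$ | $71/32$ | 2.511 | 2.775 | 3.019 | 3.246 | 3.459 |

This yields the stated values of $\mathbb EX_1$, $\mathbb EX_2$ and $\mathbb EX_3$.

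**(b)** The claim is $Q(n)\le u_n$, where $u_n=1+39n/128$. The table verifies it for $n\le9$, with equality at $n=4$.

For larger $n$, let $Y$ be a positive integer variable with $\Pr\{Y\ge j\}=\pi_j=(n)_j/n^j$, so that $\mathbb EY=Q(n)$. Summing the identity $\pi_j-\pi_{j+1}=j\pi_j/n$ gives $\mathbb E[Y(Y+1)]=2\sum_jj\pi_j=2n$. By Jensen's inequality, $Q(n)(Q(n)+1)\le2n$. The convex quadratic $u_n(u_n+1)-2n$ is positive and increasing at $n=10$. Hence $Q(n)\le u_n$ for all $n\ge10$.

**(a)** The claim is $Q(n)\le(7n+13)/18$. It holds at $n=1$, and with equality at $n=2,3$. For $n\ge4$ it follows from (b), since $u_n\le(7n+13)/18$.

**(c)** The cases $k\le1$ are trivial. In general $\mathbb E(X_k-1)_+=\mathbb EX_k-1+1/n$. This equals $4/9$ for $k=2$ and $33/32$ for $k=3$, and both values suffice. For $k\ge4$, part (a) gives $\mathbb EX_k-1\ge(11k-20)/18\ge4(k-1)/9$.

**(d)** Set $y=1$ in (6) and differentiate at $x=0$. This gives

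$$
\sum_{r=1}^k\binom kr r^{r-1}(n-r)^{k-r-1}=2k\,n^{k-2}.
$$

Hence $\mathbb E[1/(X_k\vee1)]=1/n+2k/n^2\le3/n$. $\square$

## D A construction for the lower bounds

**Lemma 4.** *Let $\mathcal F_2,\dots,\mathcal F_L$ be families with independent $p$-values. Suppose BH makes on average $\mu_\ell$ true and $\nu_\ell$ false discoveries in $\mathcal F_\ell$. Let $x_1>0$ and $x_\ell\ge\mu_\ell x_{\ell-1}$ for $2\le\ell\le L$, and put*

$$
x=\sum_{\ell=1}^Lx_\ell,\qquad y=x-x_L,\qquad v=\sum_{\ell=2}^L\nu_\ell\,x_{\ell-1}.
$$

*There are trees of depth $L$, indexed by $N$, with the following properties. The $p$-values are independent and every null is a leaf. Every family is a copy of some $\mathcal F_\ell$ or consists of non-nulls with $p$-value zero. As $N\to\infty$, in probability,*

$$
V/N\to v,\qquad R/N\to x+v,\qquad J/N\to y .
$$

*In particular, $\mathrm{FDR}\to v/(x+v)$. If each $\mathcal F_\ell$ contains a non-null with $p$-value zero, then also $\mathrm{FDR}_{\rm out}\to v/(x_L+v)$.*

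*Proof.* Start with a path having one node at each depth $1,\dots,L$. Put $u_1=x_1$ and $u_\ell=x_\ell-\mu_\ell x_{\ell-1}$. Give the path node at depth $\ell$ exactly $\lfloor Nu_\ell\rfloor$ siblings, which we call seeds. Path nodes and seeds are non-nulls with $p$-value zero, so all of them are discovered. Then, for $\ell=2,\dots,L$ in turn, attach an independent copy of $\mathcal F_\ell$ to every non-null at depth $\ell-1$ that is not on the path.

Let $a_\ell$ be the expected number of true discoveries off the path at depth $\ell$. Then $a_1=\lfloor Nu_1\rfloor$ and $a_\ell=\lfloor Nu_\ell\rfloor+\mu_\ell a_{\ell-1}$, so $a_\ell=Nx_\ell+O(1)$. This gives the stated limits in expectation. Apart from the path, each count is a sum of independent bounded contributions, one per seed, so the limits also hold in probability.

Under the last hypothesis, every true discovery above depth $L$ has a discovered child. The outer discoveries are then the false discoveries together with the true ones at depth $L$. Bounded convergence gives both error rates. $\square$

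## E Proof of Theorem 1

Put $\theta=\pi/(L+1)$ and $s_\ell=\sin(\ell\theta)$. Then $s_0=s_{L+1}=0$ and

$$
s_{\ell-1}+s_{\ell+1}=2s_\ell\cos\theta,\qquad\text{hence}\qquad\sum_{\ell=2}^Ls_{\ell-1}s_\ell=\cos\theta\sum_{\ell=1}^Ls_\ell^2. \tag{7}
$$

**Upper bounds.** The top family contributes at most $q$ to the FDR, by Lemma 1(a) with $j=1$ and $h=1$.

Choose $c_2,\dots,c_L>q$. For a family $f$ at depth $\ell\ge2$, apply Lemma 1(b) with $h(S)=T_f/(R[S]\vee1)$:

$$
\mathbb E\Big[\frac{T_fV_f}{R\vee1}\Big]\le\mathbb E\Big[\frac{T_f\,(c_\ell R_f+\Psi(c_\ell))}{R\vee1}\Big].
$$

At most $D_{\ell-1}$ families are tested at depth $\ell$, and $\sum_\ell D_\ell=R$. With the conventions $c_1=0$ and $\Psi(c_{L+1})=0$, summing over families gives

$$
\mathrm{FDR}\le q+\max_{1\le\ell\le L}\{c_\ell+\Psi(c_{\ell+1})\}. \tag{8}
$$

First take $c_\ell=q+\sqrt q/2$ for all $\ell\ge2$. Direct calculation gives

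$$
\Psi\Big(q+\frac{\sqrt q}2\Big)=\frac{\sqrt q}2+\frac{3q}{1+2\sqrt q}, \tag{9}
$$

so (8) is at most $\sqrt q+5q$.

Next take $c_\ell=q+\sqrt q\,s_{\ell-1}/(2s_\ell)$ for $2\le\ell\le L$. Then, for $1\le \ell\le L$,

$$
\Psi(c_{\ell+1})\le\frac{\sqrt q}2\,\frac{s_{\ell+1}}{s_\ell}+4q\Big(\frac{s_{\ell+1}}{s_\ell}\Big)^2 .
$$

By (7), the terms in $\sqrt q$ in $c_\ell+\Psi(c_{\ell+1})$ add up to $\sqrt q\cos\theta$. Since $\sin u/u$ decreases on $(0,\pi]$, we have $s_{\ell+1}/s_\ell\le(\ell+1)/\ell$. The remaining terms are therefore at most $16q$ for $\ell=1$, and at most $q+9q$ for $\ell\ge2$. So (8) is at most $\sqrt q\cos\theta+17q$.

**Lower bound.** The claim is trivial unless $\sqrt q\cos\theta>2q$, so assume this. In particular $q<1/4$. Put

$$
k_\ell=\Big\lfloor\frac{s_\ell}{s_{\ell-1}\sqrt q}\Big\rfloor,\qquad 2\le\ell\le L .
$$

Then $k_\ell\ge1$, because $s_{\ell-1}\le2s_\ell$ by (7). Apply Lemma 4 with $\mathcal F_\ell=\mathcal C(k_\ell,m)$ and $x_\ell=s_\ell^2$. This is allowed, since (2) gives $\mu_\ell\le qk_\ell^2\le x_\ell/x_{\ell-1}$.

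As $m\to\infty$, (2) also gives $\liminf\nu_\ell\ge qk_\ell\ge\sqrt q\,s_\ell/s_{\ell-1}-q$. By (7),

$$
\liminf_{m\to\infty}\frac vx\ \ge\ z:=\sqrt q\cos\theta-q .
$$

Since $0<z\le\sqrt q$, we conclude that $\sup\mathrm{FDR}\ge z/(1+z)\ge z-z^2\ge\sqrt q\cos\theta-2q$. $\square$

## F Proof of Theorem 2

The recursion for $w_\ell$ is equivalent to

$$
w_\ell-w_{\ell-1}=\frac1{4w_\ell}. \tag{10}
$$

It follows that $w_\ell\to\infty$ and $w_\ell^2-w_{\ell-1}^2\to1/2$, so $w_L\sim\sqrt{L/2}$.

**Upper bound.** We bound the larger quantity $\mathbb E[V/(O\vee1)]$. The top family contributes at most $q$, since $O\ge D_1$.

For $\ell\ge2$ put $c_\ell=w_\ell\sqrt q$, and take $q$ so small that $q<c_2\le c_L<1$. For any family and any $c>0$,

$$
V_f\le cR_f\mathbf 1\{V_f\ge1\}+(V_f-cR_f)_+\le c(R_f-1)_++cV_f+(V_f-cR_f)_+ .
$$

Use this with $c=c_\ell$ at depth $\ell$, and apply Lemma 1(b) with $h(S)=T_f/(O[S]\vee1)$. The families below the top then contribute at most

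$$
\frac1{1-c_L}\,\mathbb E\Big[\frac{\sum_{\ell=2}^L\big(c_\ell e_\ell+\Psi(c_\ell)D_{\ell-1}\big)}{O\vee1}\Big].
$$

By (10), $\Psi(c_\ell)=(w_\ell-w_{\ell-1})\sqrt q+O(q)$. Bound $D_{\ell-1}$ by (1). The coefficient of each $e_j$ in the numerator is then

$$
w_j\sqrt q+\sum_{\ell>j}(w_\ell-w_{\ell-1})\sqrt q+O(q)=w_L\sqrt q+O(q).
$$

The $e_j$ add up to the number of outer discoveries, so $\mathrm{FDR}_{\rm out}\le w_L\sqrt q+O(q)$.

**Lower bound.** Put $k_\ell=\lceil1/(2w_\ell\sqrt q)\rceil$, which is at least $2$ for small $q$. Let $\mathcal F_\ell$ be $\mathcal C(k_\ell,m)$ with one non-null $p$-value lowered to zero. The argument for (2) gives $\mu_\ell\le1+qk_\ell^2$ and $\liminf_{m\to\infty}\nu_\ell\ge qk_\ell$.

Apply Lemma 4 with $x_1=1$ and $x_\ell=(1+qk_\ell^2)x_{\ell-1}$. It gives $\sup\mathrm{FDR}_{\rm out}\ge z_L/(1+z_L)$, where $z_\ell=x_\ell^{-1}\sum_{j=2}^\ell qk_jx_{j-1}$. These numbers satisfy

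$$
z_1=0,\qquad z_\ell=\frac{z_{\ell-1}+qk_\ell}{1+qk_\ell^2}.
$$

If $z_{\ell-1}/\sqrt q\to w_{\ell-1}$ as $q\to0$, then by (10),

$$
\frac{z_\ell}{\sqrt q}\to\frac{w_{\ell-1}+1/(2w_\ell)}{1+1/(4w_\ell^2)}=w_\ell .
$$

Induction on $\ell$ completes the proof. $\square$

## G Proof of Theorem 3

### G.1 The bounds (a) and (b)

Let $a,b\ge1$ satisfy $k+1\le a\,\mathbb EX_k+b$ for all $k$. We show that

$$
\mathrm{FDR}\le q\,\mathbb E\Big[\frac{aR+bJ}{R+1}\Big]. \tag{11}
$$

Both bounds then follow from Lemma 3(a,b) and $J\le R+1$.

Fix a family $f$ of size $m$. Condition on the $p$-values outside $f$, and suppose $T_f=1$. Let $i\in f$ be null, and write $R^*=R[B\cup\{i\}]$. The variable $P_i$ is uniform and independent of $(B,A')$. So Lemma 2(a) gives

$$
\mathbb E\Big[\frac{\mathbf 1\{i\in A_f\}}{R\vee1}\Big]=\frac qm\,\mathbb E\Big[\frac{K+1}{R^*}\Big].
$$

Put $G=(aR_f+b)/(R+1)$. We claim that $\mathbb E[G\mid B,P_i]\ge(K+1)/R^*$.

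- If $P_i\le t_{K+1}$, then $G\ge(K+2)/(R^*+1)\ge(K+1)/R^*$, because $R^*\ge K+1$.
- Otherwise $A_f=A'\subseteq B$, so $R+1\le R^*$ and $G\ge(a|A'|+b)/R^*$. By Lemma 2(b) and the choice of $a,b$, the conditional mean of $a|A'|+b$ is at least $K+1$.

Thus each null of $f$ contributes at most $(q/m)\,\mathbb E[T_fG]$ to the FDR. Summing over nulls and families proves (11).

### G.2 The bound (c)

For $L=1$ this is the usual BH bound, so let $L\ge2$. Put $e=e_2+\dots+e_L$ and $\eta=\mathbb E[e/(O\vee1)]$. We again bound $\mathbb E[V/(O\vee1)]$.

**Families below the top.** Condition as in G.1, and put $\phi(r)=2+\frac94(r-1)_+$. For a null $i\in f$,

$$
\mathbb E\Big[\frac{\mathbf 1\{i\in A_f\}}{O}\Big]=\frac qm\,\mathbb E\Big[\frac{K+1}{O[B\cup\{i\}]}\Big]\le\frac qm\,\mathbb E\Big[\frac{\phi(|A'|)}{O[B\cup\{i\}]}\Big]\le\frac qm\,\mathbb E\Big[\frac{\phi(R_f)}{O}\Big].
$$

The first inequality uses Lemmas 2(b) and 3(c). The second uses $A'\subseteq A_f\subseteq B\cup\{i\}$.

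By (1), $J-1\le D_1+\dots+D_{L-1}\le(L-1)O-e$. The sum of $\phi(R_f)$ over the tested families below the top is therefore

$$
2(J-1)+\tfrac94e\le2(L-1)O+\tfrac14e .
$$

These families contribute at most $q(2L-2+\eta/4)$.

**The top family.** Let $i$ be a null in the top family, which has size $m$. Let $e^*$ be the value of $e$ when the top rejection set is $B\cup\{i\}$. Put $Z=e^*/(K+1+e^*)$, which is a function of $B$ and the $p$-values outside the top family. By (1),

$$
\mathbb E\Big[\frac{\mathbf 1\{i\in A_f\}}{O\vee1}\Big]=\frac qm\,(1-\mathbb EZ).
$$

Put $d=|A'|\vee1$, so $d\le K+1$. If $D_1=0$ then $e=0$. Otherwise $D_1\ge d$ and $e\le e^*$. In both cases,

$$
\frac e{O\vee1}\le\frac{e^*}{d+e^*}\le\frac{K+1}{d}\,Z .
$$

Lemmas 2(b) and 3(d) now give $\eta\le3\,\mathbb EZ$. So the top family contributes at most $q(1-\eta/3)$. The two contributions add up to at most $(2L-1)q$.

### G.3 Sharpness

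Let $\mathcal U(k,m)$ be a family with $k$ non-null $p$-values uniform on $[0,t_{k+1}]$ and $m-k$ uniform nulls, all independent. It satisfies (S). Every null with $P_i\le t_{k+1}$ is rejected, so

$$
(1-k/m)(k+1)\,q\le\nu\le mq .
$$

As $q\to0$ with $m$ fixed, the probability that some null is at most $q$ vanishes, and hence $\mu\to\mathbb EX_k$.

For (a) and (b), apply Lemma 4 with $\mathcal F_\ell=\mathcal U(k_\ell,m)$, $x_1=1$ and $x_\ell=\mu_\ell x_{\ell-1}$. Let $N\to\infty$, then $q\to0$, then $m\to\infty$. In the limit $x_\ell=x_{\ell-1}\,\mathbb EX_{k_\ell}$, while $v\to0$ and $\liminf v/q\ge\sum_{\ell\ge2}(k_\ell+1)x_{\ell-1}$.

**(a)** Let $L=2j+1$. Take $k_\ell=2$ for $\ell\le j+1$ and $k_\ell=1$ afterwards. Then $x\ge(10/9)^j$ and $x_L=(5/9)^j\le1$. By the equality cases of Lemma 3(a),

$$
\sum_{\ell\ge2}(k_\ell+1)x_{\ell-1}=\tfrac{18}{11}(x-x_1)+\tfrac{13}{11}(x-x_L)\ge\tfrac{31}{11}(x-1).
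$$

The limiting value of $\mathrm{FDR}/q$ is thus at least $\frac{31}{11}(1-1/x)$, which tends to $31/11$ as $j\to\infty$.

**(b)** Take $k_\ell=3$ throughout, so that $x=1+\frac{57}{32}y$. In the limit, the ratio of $\mathrm{FDR}$ to $q\,\mathbb E[(R+J)/(R+1)]$ is at least $4y/(x+y)$. This tends to $128/89$ as $L\to\infty$.

**(c)** Let each $\mathcal F_\ell$ consist of one non-null with $p$-value zero and $m$ uniform nulls. Then $\mu_\ell=1$ and $\nu_\ell\ge2qm/(m+1)$. Use the tree of Lemma 4 with $x_\ell\equiv1$, and add $m(N+1)$ uniform null leaves to its top family.

The rejection threshold in the top family is at least $q/(m+1)$, and there are exactly $N+1$ true outer discoveries. Letting $N\to\infty$ and then $m\to\infty$ shows that, under (S),

$$
\sup\mathrm{FDR}_{\rm out}\ge\frac{(2L-1)q}{1+(2L-1)q}.
$$

Dividing by $q$ and letting $q\to0$ completes the proof. $\square$

## H Proofs of the extensions

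**Step-down tests.** Fix a family $f$ and a null $i\in f$. Condition on all other $p$-values, and suppose $T_f=1$. Let $A^0$ and $A^1$ be the step-down rejection sets when $P_i$ is replaced by $0$ and by $1$. Put $r=|A^1|$ and $R^*=R[A^0]$. Then $A^1\cup\{i\}\subseteq A^0$.

Without $P_i$, the step-down conditions hold at ranks $1,\dots,r$ and fail at rank $r+1$. So the rejection set is $A^0$ if $P_i\le t_{r+1}$, and $A^1$ otherwise. The conditional contribution of $i$ to the FDR is therefore at most $(q/m)(r+1)/R^*$. We claim that

$$
\frac{R_f+1}{R+1}\ge\frac{r+1}{R^*}.
$$

- If the rejection set is $A^0$, the left side is $(|A^0|+1)/(R^*+1)\ge|A^0|/R^*$, and $|A^0|\ge r+1$.
- If it is $A^1$, then $R_f=r$ and $R+1\le R^*$.

Summing over nulls and families gives $\mathrm{FDR}\le q\,\mathbb E[(R+J)/(R+1)]\le2q$.

Lemma 4 and its proof hold verbatim for step-down tests. The families in G.3(c) still have $\mu_\ell=1$ and $\nu_\ell\ge2qm/(m+1)$. As $m,L\to\infty$, they give an FDR of at least $2q/(1+2q)$ in the limit. Hence the constant $2$ is sharp. $\square$

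**The marginal FDR.** Under (I), take $h=1$ and $c=q+\sqrt q/2$ in Lemma 1(b). Together with (9), this gives

$$
\mathbb EV_f\le(\sqrt q/2+3q)(\mathbb ER_f+1).
$$

For the lower bound, take the cascade with $k=\lfloor1/\sqrt q\rfloor$. By (2), $\mu\le1$ and $\liminf_{m\to\infty}\nu\ge\sqrt q-q$. Its mFDR is at least $\nu/(\nu+2)$, which is at least $\sqrt q/2-q$ in the limit.

Under (S), Lemmas 2 and 3(b) show that each null is rejected with probability

$$
\frac qm\,\mathbb E[K+1]\le\frac{128}{89}\cdot\frac qm\,(\mathbb ER_f+1).
$$

Summing over the nulls gives the upper bound. The family $\mathcal U(3,m)$ attains the constant as $q\to0$ and then $m\to\infty$. $\square$
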